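\documentclass{article}
\usepackage{amssymb,amsfonts}

\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\symdiff}{\mathbin{\triangle}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\proof}{\smallskip\noindent {\it Proof\/}:\par}
\newcommand{\qed}{\hfill{\vrule height 8pt depth .05pt width 5pt}\smallskip}

\begin{document}

\title{Borovik-Poizat rank and the number of types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The rank axioms of Borovik and Poizat describe a notion of dimension on
the sets interpretable in a single structure, with no mention of its
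elementary extensions. A group satisfies them exactly when it has finite
Morley rank \cite{Po}, and they are the starting point of \cite{BN}. For
general structures they do not imply $\aleph_0$-stability
\cite[p.~376]{BN}, and Poizat saw no reason for them to imply even
stability \cite[p.~9]{Po}. The matter was settled by Burdges and Cherlin
\cite{BC}, whose theorem we reprove here.

\begin{theorem}[Burdges--Cherlin]\label{main}
Every ranked structure is superstable.
\end{theorem}

Recall that a complete theory $T$ is superstable if, for each
$\lambda\ge 2^{|T|}$, there are at most $\lambda$ types over any set of
at most $\lambda$ parameters. We verify this definition directly. The
language may have any cardinality, and the only model theory needed is
the compactness theorem.

The argument in \cite{BC}, which is the only published one we know of,
has three stages. The authors first isolate a system of axioms which
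survives passage to a saturated model, replacing finiteness of degree by
an approximation property. They then prove stability by excluding the
order property. Finally they exclude the tree of formulas which, by two
results of Shelah \cite[II 3.14, VII 3.5]{Sh}, exists in any stable
unsuperstable theory. (They also mention, without giving it, an earlier
argument carried out inside the ranked model.)

We need neither the new axioms, nor a separate proof of stability, nor
Shelah's criteria. In the ranked model itself we show that, on a definable
set $X$, the instances of a given formula fall into boundedly many classes
modulo sets of smaller rank. Since this statement is first order, it holds
in every elementary extension. It says there that a type is determined by
a member $X$ of least rank together with a finite amount of information
for each formula, and the theorem follows.

The ingredients have known sources. The weak form of the axioms and the
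extension of the rank to elementary extensions are taken from
\cite[\S\S2--3]{BC}. So is the idea of applying elimination of infinite
quantifiers to a quotient by generic indistinguishability: our
Proposition~\ref{finite} is a uniform version of
\cite[Proposition 4.3 and Claim 5.1.1]{BC}. Sorting types by a formula of
least rank is a classical device, going back to Morley \cite{Mo}. What we
add is the observation that this one finiteness statement already counts
the types. Everything we use is proved below.

The axioms are recalled in \S\ref{axioms}. We prove the finiteness
statement in \S\ref{uniform} and count types in \S\ref{count}. Two
closing remarks recover the refinements of Theorem~\ref{main} found in
\cite[\S5]{BC}.

\section{The rank axioms and their weak form}\label{axioms}

Let $\MM$ be a structure. ``Definable'' means definable in $\MM^\eq$ with
parameters. A {\it $BP$-rank} on $\MM$ assigns a natural number $\rk(A)$
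to each nonempty definable set $A$, and $-\infty$ to the empty set, so
that the following hold for all $n\in\N$ and all definable sets and
functions \cite[p.~57]{BN}.
\begin{enumerate}
\item[Axiom 1] A set has rank greater than $n$ exactly when it contains an
infinite family of pairwise disjoint definable sets of rank $\ge n$.
\item[Axiom 2] Given $f:A\to B$, the points of $B$ whose fiber has rank
$n$ form a definable set.
\item[Axiom 3] If $f:A\to B$ is surjective and all its fibers have rank
$n$, then $\rk(A)=\rk(B)+n$.
\item[Axiom 4] Given $f:A\to B$, the finite fibers of $f$ have bounded
size.
\end{enumerate}
A structure is {\it ranked} if it carries a $BP$-rank.

Formulas written $\theta(x,z)$ or $\phi(x,y)$ have no parameters, and
$x,y,z$ are finite tuples of variables. We write $\theta[\MM,a]$ for the
set defined by $\theta(x,a)$, and $M^x$ for the set of all tuples from
$\MM$ of the sort of $x$. Apart from Axiom 4, we use only three properties
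of the rank.
\begin{enumerate}
\item[(U)] \textit{(Unions)} $\rk(A\cup B)=\max(\rk(A),\rk(B))$.
\item[(F)] \textit{(Finite degree)} No nonempty definable set $A$ contains
infinitely many pairwise disjoint definable sets of rank $\rk(A)$.
\item[(D)] \textit{(Definability in families)} For each $\theta(x,z)$ and
each $n$, the set $\{a:\rk(\theta[\MM,a])=n\}$ is definable.
\end{enumerate}
Following \cite{BC}, where definability of rank is also used in the form
(D), we call a rank function with these three properties and Axiom 4 a
{\it $BP'$-rank}. The next lemma is standard \cite[Chapter 4]{BN}.

\begin{lemma}\label{weak}
Every $BP$-rank is a $BP'$-rank.
\end{lemma}

\proof
Property (F) is immediate from Axiom 1. By the same axiom and induction on
$n$, if $A$ injects definably into $B$ and $\rk(A)\ge n$, then
$\rk(B)\ge n$. So rank is monotone and is preserved by definable
bijections. Now (D) is Axiom 2 for the projection with fibers
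$\theta[\MM,a]\times\{a\}$.

For (U), we show by induction that $\rk(A\cup B)\ge n$ forces
$\rk(A)\ge n$ or $\rk(B)\ge n$. This is trivial for $n=0$. If
$\rk(A\cup B)\ge n+1$, take infinitely many disjoint definable subsets of
rank $\ge n$. By induction each meets $A$ or $B$ in a set of rank $\ge n$.
One of $A,B$ occurs infinitely often, and so has rank $\ge n+1$.
\qed

\section{A uniform bound for generic indistinguishability}\label{uniform}

From now on $\MM$ carries a $BP'$-rank. Fix $x$ and let $r=\rk(M^x)$. By
(U), the rank of a definable subset of $M^x$ is one of the finitely many
values $-\infty,0,\dots,r$.

\begin{defn}
Let $X\subseteq M^x$ be nonempty and definable, and let $\phi(x,y)$ be a
formula. For $b,b'\in M^y$ we write $b\sim_{X,\phi}b'$ if
$$\rk\bigl(X\cap(\phi[\MM,b]\symdiff\phi[\MM,b'])\bigr)<\rk(X).$$
\end{defn}

\begin{prop}\label{finite}
For any formulas $\theta(x,z)$ and $\phi(x,y)$ there is an integer $m$
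such that, whenever $X=\theta[\MM,a]$ is nonempty, $\sim_{X,\phi}$ is an
equivalence relation with at most $m$ classes.
\end{prop}

\proof
First fix $X$. Call two definable subsets of $X$ equivalent if their
symmetric difference has rank less than $\rk(X)$. By (U) this is an
equivalence relation. We claim that it has finitely many classes. Say that
a definable $Y\subseteq X$ is {\it large} if its definable subsets
represent infinitely many classes. A large $Y$ has a definable subset $Z$
equivalent neither to $\emptyset$ nor to $Y$, so that $Z$ and
$Y\setminus Z$ both have rank $\rk(X)$. One of the two is large, because
the class of $W\subseteq Y$ is determined by those of $W\cap Z$ and
$W\setminus Z$. Keep that one, discard the other, and repeat. If $X$ were
large, the discarded sets would contradict (F). This proves the claim.
Since $b\sim_{X,\phi}b'$ says that $X\cap\phi[\MM,b]$ and
$X\cap\phi[\MM,b']$ are equivalent, $\sim_{X,\phi}$ is an equivalence
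relation with finitely many classes.

Now let $a$ vary over the tuples for which $X_a=\theta[\MM,a]$ is
nonempty. Only finitely many ranks occur, so by (D) the relation
$b\sim_{X_a,\phi}b'$ is definable in $(a,b,b')$. The disjoint union of the
quotients $M^y/{\sim_{X_a,\phi}}$ is therefore interpretable, and the map
sending each quotient to its index $a$ is definable. Its fibers are
finite, and Axiom 4 bounds their size.
\qed

\section{Counting types}\label{count}

Theorem~\ref{main} follows from Lemma~\ref{weak} and the next result.
Here $S_x(A)$ is the set of complete types in $x$ over $A$, and $|T|$ is
the number of formulas.

\begin{theorem}\label{types}
Let $\MM$ carry a $BP'$-rank and let $T=\Th(\MM)$. For every set $A$ of
parameters in a model of $T$,
$$|S_x(A)|\le |A|+2^{|T|}.$$
\end{theorem}

\proof
By compactness we may assume that $A$ lies in an elementary extension
$\NN$ of $\MM$. For each $\theta(x,z)$, property (D) gives formulas
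$\delta_{\theta,n}(z)$ with parameters in $\MM$, for
$n=-\infty,0,\dots,r$, which express $\rk(\theta[\MM,z])=n$. These
finitely many formulas partition $M^z$, and hence $N^z$. Put
$\rk(\theta[\NN,a])=n$ when $\NN\models\delta_{\theta,n}(a)$.

For given $\theta,\theta'$, the assertion that
$\theta[\MM,a]\subseteq\theta'[\MM,a']$ always implies
$\rk(\theta[\MM,a])\le\rk(\theta'[\MM,a'])$ is now a first order sentence
over $\MM$. So, for given $\theta,\phi,m$, is the conclusion of
Proposition~\ref{finite}. These sentences remain true in $\NN$. Thus the
rank in $\NN$ is monotone and depends only on the set defined, and each
relation $\sim_{X,\phi}$ in $\NN$ is an equivalence relation with finitely
many classes.

For a nonempty $A$-definable set $X\subseteq N^x$, let $P_X$ consist of
the types in $S_x(A)$ which contain $X$ and contain no set of smaller
rank. Every type has a member of least rank, and so belongs to some $P_X$.
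There are at most $|A|+|T|$ sets $X$, so it suffices to show that
$|P_X|\le 2^{|T|}$.

Let $p\in P_X$, and let $b\sim_{X,\phi}b'$ be tuples from $A$. The set
$X\cap(\phi[\NN,b]\symdiff\phi[\NN,b'])$ has smaller rank than $X$, so it
is not in $p$. As $X$ is in $p$, we get
$$\phi(x,b)\in p\quad\Longleftrightarrow\quad\phi(x,b')\in p.$$
For each $\phi(x,y)$ choose a finite set $B_\phi\subseteq A^y$
representing the $\sim_{X,\phi}$-classes which meet $A^y$. Then a type in
$P_X$ is determined by which of the formulas $\phi(x,b)$, with $\phi$
arbitrary and $b\in B_\phi$, it contains. This list of formulas does not
depend on the type, and it has at most $|T|$ members. Hence
$|P_X|\le 2^{|T|}$.
\qed

The proof of Theorem~\ref{main} is complete. The two further statements of
\cite[\S5]{BC} come from the same argument.

\begin{remark}\rm
Theorem~\ref{types} also holds for the {\it $BP'_0$-ranks} of \cite{BC}.
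For these, (D) holds with parameters in a fixed set $C\subseteq M$, and
(F) is replaced by the following condition: for each $\theta(x,z)$, every
nonempty $C$-definable subset of $M^z$ contains some $a$ for which
$\theta[\MM,a]$ has finite degree, so that (F) holds for that set.

Only Proposition~\ref{finite} needs to be checked, since (F) was used
nowhere else. By Axiom 4, choose $m$ bounding the size of those quotients
$M^y/{\sim_{X_a,\phi}}$ which are finite. The set of $a$ whose quotient
has more than $m$ elements is $C$-definable. If it were nonempty, it would
contain some $a$ with $X_a$ of finite degree. The first paragraph of the
proof of the proposition uses (F) only for the set at hand, so the
quotient for this $a$ would be finite, contrary to the choice of $m$.
\end{remark}

\begin{remark}\rm
In any elementary extension $\NN$, let $Y_i=\phi[\NN,b_i]$, for
$i<\omega$, be pairwise disjoint subsets of a nonempty definable set $X$.
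Then $b_i\sim_{X,\phi}b_j$ for some $i\ne j$, which gives
$\rk(Y_i)\le\rk(Y_i\symdiff Y_j)<\rk(X)$. Now consider a tree of nonempty
definable sets with levels $0,\dots,h$, in which the successors of each
node at a level less than $h$ are infinitely many pairwise disjoint
subsets of that node, defined by instances of one formula. The rank drops
at every step along some branch, so $h$ is at most the rank of the root.
This is the bound of \cite[Remark 5.2]{BC}.
\end{remark}

\end{document}
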